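\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bit}{\{0,1\}}
\newcommand{\Ot}{\mathsf{O_2P}}
\newcommand{\Ott}{\mathsf{O_2TIME}}
\newcommand{\St}{\mathsf{S_2P}}
\newcommand{\Lt}{\mathsf{L_2P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SIZE}{\mathsf{SIZE}}
\newcommand{\ioSIZE}{\textit{i.o.-}\mathsf{SIZE}}
\newcommand{\Avoid}{\mathsf{Avoid}}
\newcommand{\Select}{\mathsf{Select}}

\title{Lower Bounds for Oblivious Symmetric Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajulapalli, Li and Volkovich proved that for every $k$ the oblivious symmetric class $\Ot$ contains an explicit language without circuits of size $O(n^k)$. Their proof calls on Li's single-valued algorithm for Range Avoidance. We give a short proof from first principles. We define a family of lexicographic orders on truth tables and check two facts:
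\begin{itemize}
\item Among polynomially many specified orders, one has a hard truth table as its maximum.
\item When two provers disagree about these maxima and one of them is honest, a single polynomial-time comparison identifies the honest one.
\end{itemize}
The proof involves no $\NP$ oracle and no computation history. The lower bound holds at all large input lengths, and we also recover its fine-grained form with a slightly better parameter.
\end{abstract}

\section{Introduction}

Almost all Boolean functions need large circuits, but it is difficult to place such a function in a small uniform class. A standard benchmark is a \emph{fixed-polynomial} lower bound: for each $k$, the class should contain a language outside $\SIZE[n^k]$. Gajulapalli, Li and Volkovich \cite{GLV} reached this benchmark for $\Ot$. This paper gives a simpler proof of their theorem.

\subsection{Background}

\subsubsection{Oblivious Symmetric Time}
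In the class $\St$ \cite{Can96,RS98}, two competing provers each send one message to a polynomial-time verifier. The prover who is right must have a message that wins against every message of the opponent. In the oblivious subclass $\Ot$ \cite{CR06}, the winning messages may depend only on the length of the input.

\subsubsection{Range Avoidance}
The problem $\Avoid$ \cite{KKMP21,Kor21} asks for a string outside the range of a given length-increasing map. If the map sends descriptions of small circuits to their truth tables, then every solution is a hard truth table. To define a language, the verifier must reach the \emph{same} table whatever the dishonest prover says. Algorithms with this property are called \emph{single-valued}, and obtaining it is the main difficulty.

\subsection{Previous Results}

Kannan \cite{Kan82} proved fixed-polynomial lower bounds for the second level of the polynomial hierarchy, and his win-win argument was later carried down to $\St$ \cite{Cai07}. That argument needs the class to contain $\NP$, which $\Ot$ is not believed to do.

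Chen, Hirahara and Ren \cite{CHR24} gave a single-valued symmetric-time algorithm for $\Avoid$ that works infinitely often. Li \cite{Li24} gave a simpler one that works at every length, and \cite{GLV} apply it to a map that depends only on the input length. Li starts from the reduction of Je\v{r}\'abek and Korten \cite{Jer04,Kor21}, which fills an exponentially large tree with preimages, using an $\NP$ oracle, until it gets stuck. He runs it in post-order and shows that its history has a short description. He then characterizes the correct description by local tests and constructs a selector for competing descriptions.

Korten and Pitassi \cite{KP24} refined this approach into a reduction from $\Avoid$ to finding the minimum of a linear order, which gives lower bounds for a class $\Lt\subseteq\St$. Hirsch, Volkovich and Williams obtained such bounds for its oblivious version (see the account in \cite{HV26}). The works closest to ours are \cite{Li24} and \cite{KP24}.\footnote{Our detailed comparison is with \cite{Li24}. As we recall it, the order in \cite{KP24} compares succinct partial labellings of the same tree; we have not rechecked that proof line by line.}

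\subsection{Our Results}

We reprove the main theorem of \cite{GLV} (Theorem~1 there), in its almost-everywhere form.

\begin{maintheorem}\label{thm:main}
For every $k\in\mathbb N$ there is an explicit language $L_k\in\Ot$ with $L_k\notin\ioSIZE[n^k]$. In particular, $\Ot\not\subseteq\SIZE[n^k]$.
\end{maintheorem}

Apart from the routine encoding of circuits, the whole proof is in Section~\ref{sec:lb}. It consists of one definition and two short lemmas, and it cites no earlier result. There is no algorithm whose history must be compressed or tested, and there are no partial labellings. A certificate is a plain list of truth tables.

A small addition gives the fine-grained version.

\begin{maintheorem}\label{thm:fine}
Let $t(n)\ge n$ be time constructible. There is an explicit language in $\Ott[t(n)]$ that, at every sufficiently large length $n$, requires circuits of size
\[
\Omega\left(\min\left\{\frac{t(n)^{1/4}}{\log^{3/4}t(n)},\ \frac{2^n}{n}\right\}\right).
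\]
\end{maintheorem}

This implies the bound $\Ott[t]\not\subseteq\ioSIZE[t^{1/4}/\log t]$ of \cite{GLV} whenever $t^{1/4}/\log t=o(2^n/n)$. The restriction is not stated there, but it is necessary, because every function has circuits of size $O(2^n/n)$ \cite{Lup58}.

For completeness we also derive two further results of \cite{GLV}: the hierarchy theorem for polynomial time bounds (Corollary~\ref{cor:hier}) and the lower bound for $\Ot\cap\Lt$ (Corollary~\ref{cor:l2p}). They state the hierarchy for all time-constructible bounds. We make no claim in that generality, since circuit size cannot separate time bounds above $2^n$.

\subsection{Proof Overview}

\paragraph{The tree.}
Read the two halves of an $N$-bit string $w$ as descriptions of two small circuits, and call their $N$-bit truth tables the \emph{children} of $w$. Iterating, $w$ has a descendant $w[u]$ at every binary address $u$. This is the tree of Goldreich, Goldwasser and Micali \cite{GGM86}.

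\paragraph{The orders.}
Each address $u$ of length at most $N$ gets its own order on $N$-bit strings, with maximum $m_u$. At an inner address, strings are ranked by their children. So if $m_{ub}$ has a small circuit, it must be the $b$-th child of $m_u$; otherwise we could improve $m_u$ by writing that circuit into its $b$-th half. Now use the maximum $r$ at the root as an address. If all the maxima along this address had small circuits, we would get $m_r=r[r]$. We rule this out by putting $u[u]$ at the bottom of the order at each leaf $u$.

\paragraph{Sources of the ideas.}
Iterating a length-doubling map and then diagonalizing goes back to the proof of the weak pigeonhole principle by Paris, Wilkie and Woods \cite{PWW88}. Settling a dispute by following a disagreement down the tree is from \cite{Li24}, and expressing this as a linear order is from \cite{KP24}. The passage from a canonical hard table to an oblivious language is from \cite{GLV}. Our contribution is to order \emph{single labels}, separately at each address, and to find the hard table among the maxima. Unlike preimages, maxima always exist, so there is no first point of failure to locate and certify.

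\section{Preliminaries}

Logarithms are in base two. We write $\epsilon$ for the empty string, $r_{\le i}$ for the first $i$ bits of $r$, and $<$ for the lexicographic order on strings of equal length. The \emph{$n$-th slice} of a language $L$ is $L\cap\bit^n$. Running times refer to multi-tape Turing machines.

\subsection{Complexity Classes}

\begin{definition}
A language $L$ is in $\Ott[t(n)]$ if there is a predicate $V(x,y,z)$, computable in time $O(t(|x|))$, with the following property. For every $n$ there are strings $y^*,z^*$ of length $O(t(n))$ such that for all $x\in\bit^n$:
\begin{enumerate}
\item if $x\in L$, then $V(x,y^*,z)=1$ for all $z$;
\item if $x\notin L$, then $V(x,y,z^*)=0$ for all $y$.
\end{enumerate}
The class $\Ot$ is the union of these classes over all polynomials $t$.
\end{definition}

Our verifiers cut or pad each message to a prescribed length, so we only consider messages of that length.

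\subsection{Nonuniformity}

A gate computes any of the 16 binary Boolean operations, and the size of a circuit is its number of gates. Fixing some of the inputs does not increase the size. A language is in $\SIZE[s(n)]$ if its slices have circuits of size $O(s(n))$ for all large $n$. It is in $\ioSIZE[s(n)]$ if this holds for infinitely many $n$.

\begin{lemma}\label{lem:T}
Let $\ell\ge5$, $N=2^\ell$ and $s=\lfloor N/(6\ell)\rfloor$. There is a map $T_\ell:\bit^{N/2}\to\bit^N$, uniformly computable in time $O(N^3/\ell)$, whose range contains the truth table of every $\ell$-input circuit of size at most $s$.
\end{lemma}

\begin{proof}
Pad the circuit to exactly $s$ gates in topological order, the last being the output. Since $\ell+s\le N$, each node has an $\ell$-bit name. A gate is described by $2\ell+4\le3\ell$ bits, so the circuit fits into $N/2$ bits. The map $T_\ell$ evaluates the described circuit on all $N$ inputs, and returns $0^N$ on a malformed description. One evaluation keeps an $O(N)$-bit list of names and values and scans it twice per gate. The total time is $O(N\cdot sN)=O(N^3/\ell)$.
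\end{proof}

\section{Lower Bounds \& Hierarchy Theorem}

\subsection{The Lower Bound}\label{sec:lb}

Fix an even $N\ge2$ and any map $T:\bit^{N/2}\to\bit^N$. For $w\in\bit^N$ with halves $w=p_0p_1$, put $w[0]=T(p_0)$ and $w[1]=T(p_1)$. Extend this to all binary strings by $w[\epsilon]=w$ and $w[ub]=(w[u])[b]$ for $b\in\bit$.

\begin{definition}\label{def:order}
For each binary string $u$ with $|u|\le N$ we define a linear order $\prec_u$ on $\bit^N$, by downward induction on $|u|$. If $|u|=N$, then
\[
w\prec_u w'\iff w\oplus u[u]\ <\ w'\oplus u[u].
\]
If $|u|<N$, then
\[
w\prec_u w'\iff
\begin{cases}
w[0]\prec_{u0}w'[0] & \text{if } w[0]\ne w'[0],\\
w[1]\prec_{u1}w'[1] & \text{if } w[0]=w'[0] \text{ and } w[1]\ne w'[1],\\
w<w' & \text{otherwise.}
\end{cases}
\]
This rule compares the triples $(w[0],w[1],w)$ lexicographically, so it does give a linear order.

Let $m_u$ be the maximum of $\prec_u$, and let $r=m_\epsilon$. Since $|r|=N$, we can define
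\[
H=h_0h_1\cdots h_N,\qquad\text{where } h_i=m_{r_{\le i}}.
\]
We call $h_0,\dots,h_N$ the \emph{blocks} of $H$. Note that $h_0=r$.
\end{definition}

The string $H$ will be both the hard truth table and the certificate of each prover. We first prove that it is hard.

\begin{lemma}\label{lem:hard}
Some block of $H$ is outside the range of $T$.
\end{lemma}

\begin{proof}
We claim that for $|u|<N$ and $b\in\bit$,
\begin{equation}\label{eq:child}
\text{if $m_{ub}$ is in the range of $T$, then } m_{ub}=m_u[b].
\end{equation}
Let $m_{ub}=T(p)$, and let $w$ be $m_u$ with its $b$-th half replaced by $p$. Then $w[b]=m_{ub}$ and $w[1-b]=m_u[1-b]$. If $m_u[b]\ne m_{ub}$, then $m_u[b]\prec_{ub}w[b]$, and hence $m_u\prec_u w$. This contradicts the maximality of $m_u$ and proves \eqref{eq:child}.

Suppose that all blocks are in the range of $T$. Starting from $m_\epsilon=r$ and applying \eqref{eq:child} along the bits of $r$, we get $m_u=r[u]$ for every prefix $u$ of $r$. In particular $m_r=r[r]$. But $r[r]\oplus r[r]=0^N$, so $r[r]$ is the minimum of $\prec_r$ and not its maximum.
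\end{proof}

Next we show that $H$ can be recognized against any competitor.

\begin{lemma}\label{lem:select}
There is an algorithm $\Select$ that, given $y,z\in\bit^{N(N+1)}$, returns $H$ whenever $y=H$ or $z=H$. It uses $O(N)$ evaluations of $T$ and $O(N^2)$ further steps.
\end{lemma}

\begin{proof}
If $y=z$, return $y$. Otherwise split $y$ and $z$ into $N$-bit blocks $y_0,\dots,y_N$ and $z_0,\dots,z_N$. Let $i$ be least with $y_i\ne z_i$, and let $u$ be the first $i$ bits of $y_0$. Return $y$ if $z_i\prec_u y_i$, and return $z$ otherwise.

Suppose that one of the two strings is $H$. Either $i=0$ or $y_0=z_0=r$, and in both cases $u=r_{\le i}$. So the $i$-th block of $H$ is the maximum of $\prec_u$, and $H$ is returned.

The comparison is made by following Definition~\ref{def:order}. When $|u|<N$, we evaluate $T$ four times, test strings for equality, and make \emph{at most one} recursive call. When $|u|=N$, we compute $u[u]$ with $N$ evaluations. In total there are at most $5N$ evaluations and $O(N^2)$ further steps.
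\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For input length $n$, let $\ell=(k+1)\lceil\log n\rceil$ and $N=2^\ell$, so that $n^{k+1}\le N\le(2n)^{k+1}$. For all but finitely many $n$ we have $\ell\ge5$ and $N(N+1)\le2^n$. For these $n$, form $H$ from the map $T=T_\ell$ of Lemma~\ref{lem:T}, and let the truth table of the $n$-th slice of $L_k$ be $H$ followed by zeros. The remaining slices are empty.

\emph{Membership.} The verifier reads $x$ as a number in $\{0,\dots,2^n-1\}$. It outputs bit number $x$ of $\Select(y,z)$, or $0$ if there is no such bit. By Lemma~\ref{lem:select}, this takes polynomial time and is correct whenever one of the messages is $H$. Since $H$ depends only on $n$, the certificates $y^*=z^*=H$ show that $L_k\in\Ot$.

\emph{Hardness.} Fix the first $n-\ell$ inputs of a circuit for the $n$-th slice to the binary expansion of $i$. The result is an $\ell$-input circuit with truth table $h_i$. By Lemmas~\ref{lem:hard} and~\ref{lem:T}, some $h_i$ needs more than $\lfloor N/(6\ell)\rfloor=\Omega(n^{k+1}/\log n)$ gates. This holds for all large $n$, so $L_k\notin\ioSIZE[n^k]$.
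\end{proof}

\subsection{The Hierarchy}

The following consequence is obtained by padding, as in \cite{GLV}.

\begin{corollary}\label{cor:hier}
For all $1\le\alpha<\beta$ we have $\Ott[n^\alpha]\subsetneq\Ott[n^\beta]$.
\end{corollary}

\begin{proof}
Suppose that the classes are equal. By shrinking the interval we may take $\alpha$ and $\beta$ rational. Let $L\in\Ott[n^\gamma]$ with $\gamma\ge\beta$ rational. Pad each $x\in\bit^n$ to a string $x10\cdots0$ of length $n'=\lceil n^{\gamma/\beta}\rceil+1$. Since $n'$ determines $n$, the certificates remain oblivious. So the padded language has a verifier with time $O((n')^\beta)$, and by assumption also one with time $O((n')^\alpha)$. Hence $L\in\Ott[n^{\gamma\alpha/\beta}]$.

Repeating until the exponent is below $\beta$ gives $\Ot\subseteq\Ott[n^\beta]$. Now hard-wire $y^*$ and $z^*$ into the standard quadratic-size circuit simulating the verifier. This gives $\Ot\subseteq\SIZE[n^{2\beta}]$, contradicting Theorem~\ref{thm:main}.
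\end{proof}

\section{Extensions}

\subsection{The Fine-Grained Bound}

The string $H$ is too long to fit into a slice once $N$ reaches $2^{n/2}$. To cover all parameters, we let the provers point out a single hard block.

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Write $t=t(n)$, and put
\[
\lambda=\lfloor\log t\rfloor,\qquad
j=\left\lfloor\frac{\lambda+\lfloor\log\lambda\rfloor}{4}\right\rfloor,\qquad
\ell=\min\{j,n\},\qquad N=2^\ell.
\]
These numbers are computable in time $O(t)$. We have $2^{4j}=\Theta(t\log t)$ and $j=\Theta(\log t)$. Since $2^{4\ell}/\ell$ and $2^\ell/\ell$ are nondecreasing in $\ell$,
\[
\frac{N^4}{\ell}=O(t)
\qquad\text{and}\qquad
\frac N\ell=\Theta\left(\min\left\{\frac{t^{1/4}}{\log^{3/4}t},\ \frac{2^n}{n}\right\}\right).
\]
Leave the finitely many slices with $\ell<5$ empty. For the other lengths, form $H$ from $T=T_\ell$. Let $h$ be the first block of $H$ outside the range of $T$, which exists by Lemma~\ref{lem:hard}. Put $x\in\bit^n$ in the language if the entry of $h$ indexed by $x_{\le\ell}$ is $1$. Fixing the other inputs and applying Lemma~\ref{lem:T}, we see that this slice needs $\Omega(N/\ell)$ gates.

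An honest prover sends $H$ together with strings $q_0,\dots,q_N\in\bit^{N/2}$, where $T(q_i)=h_i$ whenever $h_i$ is in the range of $T$. This message depends only on $n$. The verifier recovers $H$ with $\Select$ and takes the first block $h_i$ for which neither prover's $q_i$ is a preimage, rejecting if there is none. If either prover is honest, this block is $h$, and the verifier outputs the required entry. It evaluates $T$ a total of $O(N)$ times, so its running time is $O(t+N^4/\ell)=O(t)$.
\end{proof}

\subsection{Linear Orders}

A language $L$ is in $\Lt$ \cite{KP24} if each input $x$ determines a linear order on the strings of some polynomial length, decidable in polynomial time given $x$, whose minimum begins with the bit $L(x)$.

\begin{corollary}\label{cor:l2p}
The languages $L_k$ of Theorem~\ref{thm:main} belong to $\Ot\cap\Lt$.
\end{corollary}

\begin{proof}
Order the strings $y_0\cdots y_N$ first by $y_0$ under $\prec_\epsilon$. Order those with a common first block $v$ lexicographically, using $\prec_{v_{\le i}}$ on block $i$. This is a linear order, and $\Select$ returns the larger of its two arguments, so the maximum is $H$.

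Given $x$, sort the pairs $(c,y)$ with $c\in\bit$ by decreasing $y$. For equal $y$, put first the pair in which $c$ is bit number $x$ of $y$ (taken to be $0$ if there is no such bit). The minimum is $(L_k(x),H)$.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Our certificate has about $N^2$ bits and yields one hard table of $N$ bits. Is there a certificate of nearly linear length?
\item Can the orders $\prec_u$ be used to separate the classes $\Ott[t]$ for $t\ge2^n$, where circuit size gives no information?
\end{itemize}

\end{document}
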